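\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
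\newcommand{\IC}{\operatorname{IC}}

\title{On the length of $\caD\frac1f$ and the Tjurina number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ define an isolated hypersurface singularity in $\bC^n$, $n\geq3$, with reduced genus $g$, Milnor number $\mu$ and Tjurina number $\tau$. Bitoun and Schedler proved that $\caD\frac1f/\cO$ has length $1+g$ when $f$ is quasi-homogeneous, and Musta\c{t}\u{a} and Olano showed that in general the length can be larger. We prove that it is always at most $1+g+(\mu-\tau)/2$, and that every excess permitted by this inequality occurs. In $n$ variables, the best constant in place of $1/2$ is $1/n!$ up to an exponential factor. We give similar bounds for all rational powers of $f$ and for complete intersections, and we extend the formula $1+g$ to normal quasi-homogeneous isolated singularities of any codimension.
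\end{abstract}

\maketitle

\section{Introduction}

\subsection{Length of $\caD\frac1f$ and the difference $\mu-\tau$}

We write $\cO=\bC\{x_1,\dots,x_n\}$, and $\caD$ for the ring of differential operators with coefficients in $\cO$. Let $f\in\cO$ vanish at $0$ and have an isolated critical point there. Let $J$ be its Jacobian ideal, $\mu=\dim\cO/J$ and $\tau=\dim\cO/(f,J)$.

For $n\geq3$, we study the length $\ell(f)$ of the $\caD$-module $\caD\frac1f/\cO$. If $f$ is an irreducible polynomial whose zero set is singular only at $0$, this is also the length of the corresponding module over the Weyl algebra \cite[\S3]{Bit}. The reduced genus of the singularity is $g=\dim H^{n-2}(Y,\cO_Y)$, where $Y$ is the reduced exceptional divisor of a log resolution of $\{f=0\}$.

Bitoun and Schedler \cite{BS} proved that $\ell(f)=1+g$ for quasi-homogeneous $f$, and conjectured the same formula for all $f$. Musta\c{t}\u{a} and Olano \cite{MO} proved that $\ell(f)\geq1+g$ and found a counterexample to equality. Our main result determines how far the formula can fail in terms of $\mu-\tau$, the classical measure of the failure of quasi-homogeneity.

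\begin{theorem}\label{t:main}
For every isolated hypersurface singularity in $n\geq3$ variables,
\[
1+g\ \leq\ \ell(f)\ \leq\ 1+g+\frac{\mu-\tau}{2}.
\]
Conversely, for all integers $e,m$ with $0\leq 2e\leq m$, there is an $f$ in three variables with $\mu-\tau=m$ and $\ell(f)=1+g+e$.
\end{theorem}

The theorem of Bitoun and Schedler is the case $\mu=\tau$.

\begin{example}
The singularities $T_{p,q,r}$ with $\frac1p+\frac1q+\frac1r<1$, checked separately in \cite{BS}, have $\mu-\tau=1$, so $\ell(f)=1+g$. The counterexample $x^4+y^4+z^4+xy^2z^2$ of \cite{MO} has $\mu-\tau=2$, so it attains the upper bound.
\end{example}

With many variables a much stronger bound holds. Let $c_n$ be the least constant such that $\ell(f)\leq1+g+c_n(\mu-\tau)$ for all $f$ in $n$ variables. By Theorem \ref{t:main}, $c_n\leq c_3=\frac12$.

\begin{theorem}\label{t:cn}
For all $n\geq3$,
\[
\frac{1-2^{2-n}}{(n-1)!}\ \leq\ c_n\ \leq\ \frac{4^n}{n!}.
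\]
\end{theorem}

\begin{corollary}
The conjectured formula $\ell(f)=1+g$ holds whenever $\mu-\tau<\max(2,\,n!/4^n)$.
\end{corollary}

We have not determined $c_n$ exactly for any $n\geq4$.

\begin{question}
Is $c_n=1/(n-1)!$ for all $n\geq3$?
\end{question}

\subsection{$\caD$-modules generated by other powers of $f$}

Now allow $n\geq2$, and let $\alpha\in\bQ$. Let $F_f$ be the Milnor fiber, $F$ the Hodge filtration on its cohomology, and $N$ the logarithm of the unipotent part of the monodromy. Put
\[
\nu_\alpha=\dim F^{\lfloor n-\alpha\rfloor}\bigl(H^{n-1}(F_f,\bC)_{\exp(-2\pi i\alpha)}/\operatorname{im}N\bigr),
\]
where the subscript denotes a generalized eigenspace, with the conventions of \cite{Sa22}. Let $r_\alpha$ be the number of irreducible factors of $f$ if $\alpha$ is a positive integer, and $0$ otherwise.

\begin{definition}
The \emph{excess} $e_\alpha=e_\alpha(f)$ is defined by
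\[
\operatorname{length}(\caD f^{-\alpha})=1+r_\alpha+\nu_\alpha+e_\alpha .
\]
\end{definition}

For $n\geq3$ one has $\nu_1=g$ (see Subsection \ref{ss:bl}), and therefore $\ell(f)=1+g+e_1$. The upper bounds above are special cases of the following result.

\begin{theorem}\label{t:alpha}
All $e_\alpha$ are nonnegative, and:
\begin{enumerate}
\item $e_\alpha+e_{\alpha'}\leq\mu-\tau$ whenever $\alpha+\alpha'\leq n-1$;
\item $e_\alpha\leq\dfrac{(2\alpha+2)^n}{n!}\,(\mu-\tau)$ for all $\alpha>0$.
\end{enumerate}
\end{theorem}

In particular $0\leq e_\alpha\leq\mu-\tau$ for every $\alpha$. This extends the computation of the quotients $\caD f^{\lambda}/\caD f^{\lambda+1}$ in \cite{BS}:

\begin{corollary}
For $\alpha\neq1$, the length of $\caD f^{-\alpha}/\caD f^{1-\alpha}$ differs from the Hodge number $\nu_\alpha-\nu_{\alpha-1}$ by at most $\mu-\tau$.
\end{corollary}

\subsection{Singularities of higher codimension}

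Let $Z\subset(\bC^n,0)$ be a normal isolated singularity of dimension $d\geq2$ and codimension $c$. Its reduced genus is $g=\dim H^{d-1}(Y,\cO_Y)$, with $Y$ as before. The canonical module $\omega_Z=\Ext^c_\cO(\cO_Z,\Omega^n)$ embeds in the algebraic local cohomology $H^c_{[Z]}(\Omega^n)$, which is a right $\caD$-module. Let $\ell(Z)$ be the length of the submodule $\omega_Z\caD$. For a hypersurface this is $\ell(f)$.

Let $L$ be the link of $Z$, and let $P\subseteq H^d(L,\bC)$ be the space of classes of holomorphic $d$-forms on $Z^\circ=Z\setminus\{0\}$.

\begin{theorem}\label{t:codim}
\begin{enumerate}
\item We have $\ell(Z)=1+\dim P\geq1+g$. If $Z$ is quasi-homogeneous, then $\ell(Z)=1+g$.
\item Suppose that $Z$ is a complete intersection, with Milnor number $\mu$ and Tjurina number $\tau=\dim\Ext^1_{\cO_Z}(\Omega^1_Z,\cO_Z)$. Then $\ell(Z)\leq1+g+(\mu-\tau)$. If $d=2$, then $\ell(Z)\leq1+g+(\mu-\tau)/2$.
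\end{enumerate}
\end{theorem}

We do not know whether the factor $\frac12$ is valid for all complete intersections of dimension at least three.

\subsection{Relation to earlier work}

M.~Saito \cite{Sa22} expressed the length of $\caD f^{-\alpha}$ through the saturation of the Brieskorn lattice. Bitoun \cite{Bit} expressed it, for integral $\alpha$, through the pole order filtration. These formulas are exact, but evaluating them requires the Gauss--Manin connection or the periods of $f$. Saito's formula is our starting point. Beyond the quasi-homogeneous case, the equality $\ell(f)=1+g$ was known for log canonical singularities \cite{MO} and for semi-quasi-homogeneous deformations of high enough order \cite[Theorem 2]{Sa22}. We are not aware of an earlier bound on the excess in terms of $\mu-\tau$.

Several of our tools come from elsewhere. The self-duality of the image of $f$ in the Jacobian ring, used in Section \ref{s:half}, underlies the symmetry theorem of Jung, Kim, Saito and Yoon \cite{JKSY}. In Section \ref{s:fact}, the idea of replacing $f$ by a general element of $(f)+J^2$ is taken from Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}. The comparison of ordinary and Frobenius powers made there is a standard device of Hilbert--Kunz theory; see \cite{WY}.

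The first formula of Theorem \ref{t:codim} extends Bitoun's formula for hypersurfaces, and the proof follows his approach. For quasi-homogeneous complete intersections, the corresponding statement on Hamiltonian flow is in \cite{ES}. The expression of $\mu-\tau$ by differential forms used for the second part goes back to Greuel \cite{Gr80}, Wahl \cite{Wa}, and Looijenga and Steenbrink \cite{LS}.

\subsection{Notations}

The maximal ideal of $\cO$ is $\fm$, and $\Omega^p$ is the module of germs of holomorphic $p$-forms at $0\in\bC^n$. The exterior derivative is $\dd$, and $\iota_\xi$ is contraction with a vector field $\xi$. Multiplier ideals are denoted by $\cJ(\fa^s)$. For a prime power $q$, the Frobenius power of an ideal $\fa$ is $\fa^{[q]}$.

\section{Proof of Theorem \ref{t:alpha}(1)}\label{s:half}

We bound $e_\alpha$ by the dimension of a subspace $W_\alpha$ of a quadratic space of dimension $\mu-\tau$, and then show that $W_\alpha$ and $W_{\alpha'}$ are orthogonal.

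\subsection{The Brieskorn lattice}\label{ss:bl}

We recall some standard facts, for which see \cite[\S1]{Sa22}. The Brieskorn lattice is $H=\Omega^n/\dd f\wedge\dd\Omega^{n-2}$, with operators
\[
t[\omega]=[f\omega],\qquad \partial_t^{-1}[\dd\eta]=[\dd f\wedge\eta].
\]
It embeds in the Gauss--Manin system $G=H[\partial_t]$. Put $\theta=\partial_tt$. Let $C^\alpha\subset G$ be the generalized $\alpha$-eigenspace of $\theta$, and write $N=\theta-\alpha$ on $C^\alpha$. Then $\partial_t$ maps $C^{\alpha+1}$ isomorphically onto $C^\alpha$.

Every $v\in G$ has an expansion $\sum_\alpha\pr_\alpha v$ with $\pr_\alpha v\in C^\alpha$, where the exponents form a discrete set that is bounded below. The subspace $V^\alpha G$, resp.\ $V^{>\alpha}G$, is defined by the vanishing of $\pr_\gamma$ for $\gamma<\alpha$, resp.\ $\gamma\leq\alpha$. We have $H\subseteq V^{>0}G$. The filtration $V$ induces filtrations on $H$ and on
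\[
Q=H/\partial_t^{-1}H=\Omega^n/J\Omega^n .
\]

By \cite{Va,SS}, $C^\alpha$ is identified with $H^{n-1}(F_f,\bC)_{\exp(-2\pi i\alpha)}$. Under this identification the two operators $N$ agree up to a nonzero scalar, and $\pr_\alpha(V^\alpha H)$ is $F^{\lfloor n-\alpha\rfloor}$. So $\nu_\alpha$ is the dimension of the image of $V^\alpha H$ in $C^\alpha/NC^\alpha$. For $n\geq3$, the Wang and residue sequences identify the mixed Hodge structure $C^1/NC^1$ with $H^{n-1}(L,\bC)$. Since $F^{n-1}H^{n-1}(L,\bC)=H^0(Y,\omega_Y)$ by \cite{St}, we get $\nu_1=g$; see also \cite{Bit}.

Saito's formula \cite[Theorem 1]{Sa22} states that
\[
\operatorname{length}(\caD f^{-\alpha})=1+r_\alpha+\dim\operatorname{im}\bigl(\gr_V^\alpha\widetilde H\to C^\alpha/NC^\alpha\bigr),
\qquad \widetilde H=\sum_{i\geq0}\theta^iH .
\]
As $\widetilde H$ is stable under $\theta$, we have $\gr^\alpha_V\widetilde H=\pr_\alpha\widetilde H=\sum_iN^i\pr_\alpha H$. Hence
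\begin{equation}\label{e:excess}
e_\alpha=\dim\frac{\pr_\alpha H+NC^\alpha}{\pr_\alpha(V^\alpha H)+NC^\alpha}\ \geq\ 0 .
\end{equation}

Finally, we need two properties of K.~Saito's higher residue pairing; see \cite[\S2.7]{Sa89} and \cite[\S10.6]{Her}. Its coefficients of $\partial_t^{-n}$ and of $\partial_t^{1-n}$ give, respectively:
\begin{enumerate}
\item[(D1)] The Grothendieck residue pairing $\operatorname{res}$ on $Q$ is symmetric and nondegenerate. Multiplication by any element of $\cO$ is self-adjoint for it, and the orthogonal complement of $V^\gamma Q$ is $V^{>n-\gamma}Q$.
\item[(D2)] There is a bilinear form on $G$ with $\langle u,v\rangle=\sum_\gamma\langle\pr_\gamma u,\pr_{n-1-\gamma}v\rangle$. It is perfect on each $C^\gamma\times C^{n-1-\gamma}$, and $H$ is its own orthogonal complement.
\end{enumerate}

\subsection{A bound in the Jacobian ring}

\begin{lemma}\label{l:index}
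Let $U_\alpha=\{u\in Q\mid fu\in V^{>\alpha+1}Q\}$. Then
\[
e_\alpha\leq\dim Q/(V^\alpha Q+U_\alpha).
\]
\end{lemma}

\begin{proof}
Let $U\subseteq H$ be the preimage of $U_\alpha$. We use bars for images in $\overline G=G/V^{>\alpha}G=\bigoplus_{\gamma\leq\alpha}C^\gamma$. The space $\overline H$ is finite-dimensional, and $\overline H\cap C^\alpha=\overline{V^\alpha H}$.

If $h\in U$, then $th\in\partial_t^{-1}H+V^{>\alpha+1}G$, so $\theta h\in H+V^{>\alpha}G$. Thus $T=\theta-\alpha$ maps $\overline U$ into $\overline H$. The operator $T$ is bijective on $\overline G/C^\alpha$, and this space contains $\overline H/\overline{V^\alpha H}$. Therefore the images of $\overline U$ and $T\overline U$ in $\overline H/\overline{V^\alpha H}$ have the same dimension. It follows that
\[
\dim\frac{\overline H}{\overline{V^\alpha H}+T\overline U}
=\dim\frac{H}{V^\alpha H+U}
=\dim\frac{Q}{V^\alpha Q+U_\alpha}.
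\]
Since $\pr_\alpha(T\overline U)\subseteq NC^\alpha$, the first space surjects onto the quotient in \eqref{e:excess}.
\end{proof}

Let $A=Q/\ker(f\colon Q\to Q)\cong\cO/(J:f)$, with the quotient filtration $V$. It has dimension $\mu-\tau$. By (D1), the formula $(u,v)\mapsto\operatorname{res}(fu,v)$ defines a nondegenerate symmetric form on $A$. We write $\perp$ for orthogonal complements with respect to this form.

\begin{proposition}\label{p:W}
Let $W_\alpha=V^{n-1-\alpha}A\cap(V^\alpha A)^\perp$. Then $e_\alpha\leq\dim W_\alpha$.
\end{proposition}

\begin{proof}
The space $U_\alpha$ contains $\ker f$, and by (D1) its image in $A$ is $(V^{n-1-\alpha}A)^\perp$. Hence
\[
Q/(V^\alpha Q+U_\alpha)=A/\bigl(V^\alpha A+(V^{n-1-\alpha}A)^\perp\bigr)=A/W_\alpha^\perp .
\]
Now apply Lemma \ref{l:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alpha}(1)]
If $\alpha+\alpha'\leq n-1$, then $W_{\alpha'}\subseteq V^{n-1-\alpha'}A\subseteq V^\alpha A$. So $W_\alpha$ and $W_{\alpha'}$ are orthogonal, and their dimensions add up to at most $\dim A=\mu-\tau$.
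\end{proof}

For $n\geq3$ we may take $\alpha=\alpha'=1$. This proves the inequalities in Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:alpha}(2)}\label{s:fact}

By Lemma \ref{l:index}, $e_\alpha$ is at most the dimension of the image of $fQ$ in $Q/V^{>\alpha+1}Q$. We show that this image is a small proportion of $fQ$. The first lemma replaces $V$ by a multiplier ideal.

\begin{lemma}\label{l:mult}
For rational $\lambda>0$, the image of $\cJ(J^{2\lambda})\Omega^n$ in $Q$ lies in $V^{>\lambda}Q$.
\end{lemma}

\begin{proof}
Let $\fa=(f)+J^2$, so that $\cJ(J^{2\lambda})\subseteq\cJ(\fa^\lambda)$. For a constant $n\times n$ matrix $c$, put $f_c=f+(\nabla f)^{T}c\,\nabla f$.

We first reduce to $f_c$. Write $f(x+h)=f(x)+(\nabla f)^Th+h^TS(x,h)h$ with $S$ a holomorphic matrix. By the implicit function theorem, the equation
\[
M+M^TS(x,M\nabla f)M=c
\]
has a holomorphic matrix solution $M(x,c)$ near $(0,0)$ with $M(x,0)=0$. For small $c$, the map $\varphi(x)=x+M(x,c)\nabla f$ is an automorphism of $(\bC^n,0)$, and $f\circ\varphi=f_c$. Moreover $\varphi^*u\equiv u \pmod J$ for all $u\in\cO$. The Jacobian ideal $\varphi^*J$ of $f_c$ is therefore contained in $J$, and equals $J$ because it has the same colength. The filtered isomorphism $\varphi^*\colon Q(f)\to Q(f_c)$ sends $[u\,\dd x]$ to $[u\det(\dd\varphi)\,\dd x]$. So it suffices to show, for one small $c$, that every $\omega\in\cJ(\fa^\lambda)\Omega^n$ has its class in $V^{>\lambda}G(f_c)$.

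This is a form of Varchenko's estimate of the order of a form by means of a resolution \cite{Va}, and we include a proof. Let $X$ be a small neighborhood of $0$, and let $\pi\colon\widetilde X\to X$ be a log resolution of $\fa$ which is an isomorphism away from $0$. Take $c$ small and general. By Bertini's theorem, near each point of $\pi^{-1}(0)$ there are coordinates in which $f_c\circ\pi$ is $y^a$ or $y^az$. Here $y^a=\prod y_i^{a_i}$ generates $\fa\cO_{\widetilde X}$, and $z$ is a further coordinate. By the definition of multiplier ideals, $\pi^*\omega$ is divisible by $y^b$, where $b_i=\lfloor\lambda a_i\rfloor$.

Let $\cB_X=\cO_X[\partial_t]\delta$ and $\cB_{\widetilde X}=\cO_{\widetilde X}[\partial_t]\delta$ be the direct images of the structure sheaves under the graph embeddings of $f_c$ and $f_c\circ\pi$, with their Kashiwara--Malgrange filtrations $V$. Put $j=\lfloor\lambda\rfloor$. The monomial $y^{b-ja}$ lies in $\cJ((f_c\circ\pi)^{\lambda-j})$. By \cite[Theorem 0.1]{BuS}, this means that $y^{b-ja}\delta\in V^{>\lambda-j}\cB_{\widetilde X}$. (For $\lambda=j$, use $\delta\in V^{>0}$.) In the two cases we have, respectively,
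\[
y^b\partial_t^j\delta=\partial_t^jt^j(y^{b-ja}\delta),\qquad
y^b\partial_t^j\delta=(-\partial_z)^j(y^{b-ja}\delta).
\]
Both $\partial_t^jt^j$ and $\partial_z$ preserve $V$. So, after shrinking $X$, the element $\pi^*\omega\otimes\partial_t^j\delta$ is a section of $\Omega^n_{\widetilde X}\otimes V^{>\lambda-j}\cB_{\widetilde X}$.

The filtration $V$ is compatible with projective direct images \cite[3.3.17]{Sa88}. It is also preserved by the trace morphism $\mathcal H^0\pi_+(\Omega^n_{\widetilde X}\otimes\cB_{\widetilde X})\to\Omega^n_X\otimes\cB_X$. The trace sends our section to $\omega\otimes\partial_t^j\delta$, since it does so away from $0$ and the target is torsion-free. Hence $\omega\otimes\partial_t^j\delta\in\Omega_X^n\otimes V^{>\lambda-j}\cB_X$. Finally, $G(f_c)$ is the top de Rham cohomology of the stalk $\cB_{X,0}$, with the induced filtration \cite[\S2.1]{Sa22}. Thus $\partial_t^j[\omega]\in V^{>\lambda-j}G(f_c)$, that is, $[\omega]\in V^{>\lambda}G(f_c)$.
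\end{proof}

The second lemma does not involve $f$. It uses the Harris inequality, a special case of \cite{FKG}: if $\Lambda$ is a finite product of finite chains, $\Gamma\subseteq\Lambda$ is upward closed and $\Delta\subseteq\Lambda$ is downward closed, then $|\Gamma\cap\Delta|\cdot|\Lambda|\leq|\Gamma|\cdot|\Delta|$.

\begin{lemma}\label{l:frob}
Let $I\subseteq\fb\subseteq\cO$ be ideals, with $I$ generated by a system of parameters. Let $s>0$ be rational and put $\cJ=\cJ(I^s)$. Then
\[
\dim\frac{\fb+\cJ}{I+\cJ}\ \leq\ \frac{s^n}{n!}\,\dim\frac{\fb}{I}.
\]
\end{lemma}

\begin{proof}
All the ideals involved contain a power of $\fm$, so we may choose polynomial generators and reduce modulo a large prime $p$. This gives ideals of $R=\kappa[[x_1,\dots,x_n]]$, for a finite field $\kappa$, which we denote by the same letters. For a general reduction, the two dimensions in the statement are unchanged, $I=(y_1,\dots,y_n)$ is a parameter ideal, and $\cJ$ is the test ideal of $I^s$ \cite[Theorem 6.8]{HY}.

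Let $q$ be a power of $p$ and put $k=\lceil sq\rceil$. The description of test ideals by Frobenius roots \cite[\S2]{BMS} gives $I^k\subseteq\cJ^{[q]}$. Put $M=R/I^{[q]}$ and $K=\fb^{[q]}/I^{[q]}\subseteq M$. Taking Frobenius powers multiplies colengths in $R$ by $q^n$. Hence
\begin{equation}\label{e:frob}
\dim K=q^n\dim\frac{\fb}{I},\qquad
q^n\dim\frac{\fb+\cJ}{I+\cJ}=\dim\frac{K}{K\cap\cJ^{[q]}M}\leq\dim\frac{K}{K\cap I^kM}.
\end{equation}

The ring $R$ is finite and free over $\kappa[[y_1,\dots,y_n]]$, say with basis $(b_i)$. So $M$ has the $\kappa$-basis $y^ab_i$, where $a\in\Lambda=\{0,\dots,q-1\}^n$. Order this basis first by $|a|=\sum a_j$, then lexicographically by $a$, then by $i$. The initial term of a nonzero element of $M$ is the least basis vector occurring in it. Let $\Gamma_i$ be the set of $a$ such that $y^ab_i$ is the initial term of an element of $K$. It is upward closed in $\Lambda$, because $K$ is stable under multiplication by the $y_j$.

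Let $\Delta=\{a\in\Lambda\mid |a|<k\}$. An element lies in $I^kM$ exactly when it is zero or its initial term has $|a|\geq k$. By the Harris inequality,
\[
\dim\frac{K}{K\cap I^kM}=\sum_i|\Gamma_i\cap\Delta|\leq\frac{|\Delta|}{q^n}\sum_i|\Gamma_i|\leq\frac1{q^n}\binom{k+n-1}{n}\dim K .
\]
Combine this with \eqref{e:frob} and let $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alpha}(2)]
Let $\fb=(f,J)$ and $\cJ=\cJ(J^{2\alpha+2})$. Lemmas \ref{l:index}, \ref{l:mult} and \ref{l:frob} give, in turn,
\[
e_\alpha\leq\dim\frac{fQ+V^{>\alpha+1}Q}{V^{>\alpha+1}Q}\leq\dim\frac{\fb+\cJ}{J+\cJ}\leq\frac{(2\alpha+2)^n}{n!}(\mu-\tau).\qedhere
\]
\end{proof}

The case $\alpha=1$ is the upper bound in Theorem \ref{t:cn}.

\section{End of the proofs of Theorems \ref{t:main} and \ref{t:cn}}

It remains to construct singularities with large excess. They will be suspensions of plane curves whose branches are leaves of a single vector field. This vector field keeps $\mu-\tau$ small, and it also lets us compute the excess.

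\subsection{A family of plane curves}

Fix integers $k\geq1$ and $d\geq k+4$. Put $\varepsilon=0$ if $k=1$ and $\varepsilon=1$ if $k\geq2$. Let $E=x\partial_x+y\partial_y$ and
\[
\xi=(y-\varepsilon x^2)E+x^{k+2}\partial_y .
\]
In the chart $y=xw$ of the blow-up of the origin,
\[
\xi=x^2\xi',\qquad \xi'=(w-\varepsilon x)\partial_x+x^{k-1}\partial_w .
\]
Choose distinct nonzero numbers $a_1,\dots,a_d$. The leaf of $\xi'$ through $(0,a_i)$ is the graph of a holomorphic function $w_i(x)=a_i+O(x^k)$. Define
\[
\phi=\prod_{i=1}^d\bigl(y-xw_i(x)\bigr),\qquad \phi_d=\prod_{i=1}^d(y-a_ix),\qquad \chi(w)=\prod_{i=1}^d(w-a_i).
\]
Then $\phi-\phi_d\in\fm^{d+k}$. Since $\xi$ is tangent to $\{\phi=0\}$, we have $\xi\phi=u\phi$ for some $u\in\cO$. Comparing terms of lowest degree gives $u\equiv d\cdot y\pmod{\fm^2}$.

We use the notation of Section \ref{s:half} for $\phi$. As $\phi$ is semi-homogeneous, we have $N=0$, the spectrum of $\phi$ is that of $\phi_d$, and $V^{l/d}H$ is the image of $\fm^{l-2}\Omega^2$ for integers $l\geq2$ \cite[Remarks 1.2b, 1.2d and \S2.2]{Sa22}. In particular, for $1\leq j\leq d-1$,
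\begin{equation}\label{e:spec}
\dim C^{j/d}=d-2,\qquad \nu_{j/d}=j-1 .
\end{equation}

\begin{lemma}\label{l:upper}
We have $\mu-\tau\leq d-k-3$. For $2\leq j\leq d-2$,
\[
e_{j/d}\leq\max\bigl(0,\ \mu-\tau-(d-j-2)\bigr).
\]
\end{lemma}

\begin{proof}
Euler's identity gives $\phi\in J+\fm^{d+k}$. The initial forms of the partial derivatives of $\phi$ are coprime of degree $d-1$, so $\fm^{2d-3}\subseteq J$. Hence $(J:\phi)$ contains $\fm^{d-k-3}$. It also contains $u$, which is part of a coordinate system. So $A\cong\bC[x]/(x^{\mu-\tau})$, and $\mu-\tau\leq d-k-3$. By Proposition \ref{p:W},
\[
e_{j/d}\leq\dim V^{1-j/d}A=\dim\fm^{d-j-2}A.\qedhere
\]
\end{proof}

For $2\leq j\leq d-2$, put $\beta=1-j/d$. Let $\Pi_j$ be the space of polynomials $p(w)$ of degree at most $d-j-2$ for which there exists $\psi\in\bC\{x,w\}$ with
\begin{equation}\label{e:psi}
\psi(0,0)=0,\qquad \partial_w\psi(0,w)=p(w)\chi(w)^{-\beta},\qquad \xi'\psi\in(x^{j-2}).
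\end{equation}
Here we fix a branch of $\chi^{-\beta}$ near $w=0$.

\begin{lemma}\label{l:Pi}
We have $e_{j/d}\geq d-j-1-\dim\Pi_j$.
\end{lemma}

\begin{proof}
By (D2), the annihilator of $\pr_{j/d}H$ in $C^\beta$ is $H\cap C^\beta$. With \eqref{e:excess} and \eqref{e:spec}, this gives $e_{j/d}=d-j-1-\dim(H\cap C^\beta)$. So we must show that $\dim(H\cap C^\beta)\leq\dim\Pi_j$.

Let $\Sigma$ be the space of $\eta\in\Omega^1$ satisfying
\begin{equation}\label{e:eta}
\phi\,\dd\eta=\beta\,\dd\phi\wedge\eta .
\end{equation}
The map $\eta\mapsto[\dd\eta]$ sends $\Sigma$ onto $H\cap C^\beta$. Indeed, since $N=0$, a class $v=[\dd\eta]$ lies in $C^\beta$ if and only if $tv=\beta\partial_t^{-1}v$. This says that \eqref{e:eta} holds up to a term $\dd\phi\wedge\dd h$, and such a term is removed by adding an exact form to $\eta$.

Give $x,y,\dd x,\dd y$ weight one. Suppose that the lowest nonzero homogeneous part $\eta_l$ of $\eta\in\Sigma$ has weight $l\leq d-j$, and put $h=\iota_E\eta_l$. Contracting the lowest part of \eqref{e:eta} with $E$ gives
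\[
\phi_d\,(l\eta_l-\dd h)=(d-j)\phi_d\,\eta_l-\beta h\,\dd\phi_d .
\]
Since $\phi_d$ is reduced, it divides $h$. As $l<d$, we get $h=0$, and then $l=d-j$. Therefore every $\eta\in\Sigma$ has the form
\[
\eta=x^{d-j}p(w)\,\dd w+(\text{terms of weight}>d-j),\qquad \deg p\leq d-j-2 .
\]
If $p=0$, then $[\dd\eta]\in V^{>\beta}H\cap C^\beta=0$. So it is enough to check that $p$ always lies in $\Pi_j$.

Write $\phi=x^d\Phi$, where $\Phi\in\bC\{x,w\}$ is a unit with $\Phi(0,w)=\chi(w)$. A form of weight $l$ pulls back into $(x^{l-1})\,\dd x+(x^l)\,\dd w$. So $x^{j-d}\Phi^{-\beta}\eta$ is holomorphic near $x=w=0$, and it is closed by \eqref{e:eta}. Write it as $\dd\psi$ with $\psi(0,0)=0$. Then $\partial_w\psi(0,w)=p\chi^{-\beta}$.

Contracting \eqref{e:eta} with $\xi$ and using $\xi\phi=u\phi$, we see that $\phi$ divides $(\iota_\xi\eta)\,\dd\phi$. Since $\phi$ is reduced, it divides $\iota_\xi\eta$. Thus $\xi\psi\in(x^j)$, which is the last condition in \eqref{e:psi}.
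\end{proof}

\begin{proposition}\label{p:curves}
\begin{enumerate}
\item If $k\geq2$ and $k+2\leq j\leq d-2$, then
\[
e_{j/d}\geq\min(j-k-1,\ d-j-1).
\]
\item If $k=1$, $d$ is even and the $a_i$ are general, then $e_{1/2}\geq d/2-2$.
\item Under the hypotheses of (1) or (2), we have $\mu-\tau=d-k-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $0\neq p\in\Pi_j$, let $\psi$ be as in \eqref{e:psi}, and let $\psi_l$ be its initial form, of degree $l\geq1$. We claim that $l\geq j-k$. Suppose not. Then $l<j-2$, so the linear part of $\xi'$ kills $\psi_l$.

If $k=2$, this linear part has eigenvalues $(-1\pm\sqrt5)/2$. Their ratio is irrational, so it is injective on forms of positive degree, a contradiction. If $k\geq3$, the linear part is $(w-x)\partial_x$, so $\psi_l$ is a nonzero multiple of $w^l$. On the line $x=w$, the function $\xi'\psi$ equals $w^{k-1}\partial_w\psi$, which has order $k+l-2<j-2$. This contradicts \eqref{e:psi} and proves the claim.

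Thus $w^{j-k-1}$ divides every element of $\Pi_j$, and Lemma \ref{l:Pi} gives (1).

(2) Put $j=d/2$ and $r=j-2$, so that the elements of $\Pi_j$ have degree at most $r$. Write $\psi=\sum_i\psi_i(w)x^i$. As $\xi'=w\partial_x+\partial_w$, the last condition in \eqref{e:psi} reads
\[
(i+1)w\psi_{i+1}+\psi_i'=0\qquad(0\leq i<r).
\]
So $(w^{-1}\partial_w)^r\psi_0$ is holomorphic, and hence $w,w^3,\dots,w^{2r-1}$ do not occur in $\psi_0$. Equivalently, the coefficients of $1,w^2,\dots,w^{2r-2}$ in $p\chi^{-1/2}$ vanish. By Lemma \ref{l:Pi}, it suffices to show that these $r$ linear conditions on $p$ are independent for general $a_i$.

Independence is a Zariski open condition on $\chi/\chi(0)$ in the space of polynomials of degree at most $d$ with constant term $1$. So we need only one such polynomial for which it holds. Let $s$ be the odd element of $\{r,r+1\}$. Since $d\geq2r$, we can choose one whose inverse square root is $1+w^s$ modulo $w^{2r}$. The even parts of the $w^i(1+w^s)$, for $0\leq i\leq r$, are the monomials $1,w^2,\dots,w^{2r}$ in some order. Hence the conditions are independent.

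(3) If $k\geq2$, take $j=k+2$ in (1). Then $e_{j/d}\geq1$, and Lemma \ref{l:upper} gives $\mu-\tau\geq d-k-3$. In case (2), the same lemma gives $\mu-\tau\geq2r=d-4$. The opposite inequality is the first assertion of that lemma.
\end{proof}

\subsection{Suspension}

\begin{lemma}\label{l:TS}
Let $f=h(x)+z^a$, where $a\geq2$ and $h$ has an isolated singularity in at least two variables. Then
\[
(\mu-\tau)(f)=(a-1)(\mu-\tau)(h),\qquad e_\alpha(f)=\sum_{i=1}^{a-1}e_{\alpha-i/a}(h).
\]
\end{lemma}

\begin{proof}
The Jacobian ring of $f$ is the tensor product of that of $h$ with $\bC[z]/(z^{a-1})$, and $f$ acts on it as $h\otimes1$. Taking ranks gives the first formula.

By the Thom--Sebastiani theorem for Brieskorn lattices \cite[\S8]{SS}, the maps $[\omega]\mapsto[\omega\wedge z^{i-1}\dd z]$ give an isomorphism $\bigoplus_{i=1}^{a-1}H(h)\cong H(f)$ of modules over $\bC\{\!\{\partial_t^{-1}\}\!\}$. On the $i$-th summand of the localization, $\theta_f$ acts as $\theta_h+i/a$. Thus $C^\alpha(f)=\bigoplus_iC^{\alpha-i/a}(h)$, compatibly with $N$ and with the expansions. The second formula now follows from \eqref{e:excess}.
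\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
For $m=0$ take any quasi-homogeneous $f$. For $m\geq1$ put
\[
k=m-2e+1,\qquad j=m-e+2,\qquad d=2j .
\]
Then $d-k-3=m$ and $j-k-1=e\leq d-j-1$. Choose the $a_i$ general. Proposition \ref{p:curves} gives $(\mu-\tau)(\phi)=m$ and $e_{1/2}(\phi)\geq e$, the latter being trivial if $e=0$. Lemma \ref{l:upper} gives $e_{1/2}(\phi)\leq e$. By Lemma \ref{l:TS}, the germ $f=\phi(x,y)+z^2$ has $\mu-\tau=m$ and $e_1=e$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:cn}]
Take $k=2$ and $f=\phi(x,y)+z_3^d+\dots+z_n^d$. By Proposition \ref{p:curves} and Lemma \ref{l:TS}, we have $\mu-\tau=(d-5)(d-1)^{n-2}$ and
\[
e_1(f)\geq\sum_{j=4}^{d-2}\binom{d-j-1}{n-3}\min(j-3,\ d-j-1).
\]
The binomial coefficient counts the ways of writing $d-j$ as an ordered sum of $n-2$ positive integers. Letting $d$ tend to infinity, we obtain
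\[
c_n\geq\int_0^1\frac{s^{n-3}}{(n-3)!}\min(s,1-s)\,\dd s=\frac{1-2^{2-n}}{(n-1)!}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:codim}}

Choose a small contractible Stein representative of $Z$, and let $j\colon Z^\circ\to Z$ be the inclusion. Let $\widetilde Z\to Z$ be a log resolution which is an isomorphism over $Z^\circ$, with reduced exceptional divisor $Y$. We write $\Omega^p_Z$ for the stalk at $0$ of the K\"ahler $p$-forms and put $\Omega^{[p]}=(j_*\Omega^p_{Z^\circ})_0$. Since $Z$ is normal, $\omega_Z=\Omega^{[d]}$.

\begin{proof}[Proof of Theorem \ref{t:codim}(1)]
Let $M=H^c_{[Z]}(\Omega^n)$. Away from $0$ it is the direct image of the right D-module $\Omega^d_{Z^\circ}$. The local cohomology of $\Omega^n$ at the origin is concentrated in degree $n\geq c+2$. So, by the localization triangle, the de Rham complex of $M$ is the perverse sheaf ${}^pH^0(Rj_*\bC[d])$. In particular, $M$ has a unique simple submodule $\IC$, and $M/\IC$ is supported at $0$.

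Consider the right exact functor $h=-\otimes_\caD\cO$, which gives the stalk at $0$ of the zeroth cohomology of the de Rham complex. The other perverse cohomology sheaves of $Rj_*\bC[d]$ lie in positive degrees and are supported at $0$. Hence restriction to $Z^\circ$ gives an isomorphism $h(M)\cong H^d(L,\bC)$, which sends the image of $\omega\in\omega_Z$ to its de Rham class. The support condition for intersection complexes gives $h(\IC)=0$, so $h(M/\IC)=h(M)$.

On modules supported at $0$, the functor $h$ is exact and takes length to dimension, by Kashiwara's equivalence. Therefore the length of $\omega_Z\caD/\IC$ is the dimension of the image of $\omega_Z\caD$ in $h(M)$. This is also the image of $\omega_Z$, namely $P$. We conclude that $\ell(Z)=1+\dim P$.

By \cite{St}, the complex $\Omega^\bullet_{\widetilde Z}(\log Y)\otimes\cO_Y$ computes the cohomology of $L$, and its Hodge spectral sequence degenerates at $E_1$. So $F^dH^d(L,\bC)=H^0(Y,\omega_Y)$, which has dimension $g$. The map $H^0(\omega_{\widetilde Z}(Y))\to H^0(\omega_Y)$ is onto by Grauert--Riemenschneider vanishing. Thus the classes of logarithmic $d$-forms make up a subspace of $P$ of dimension $g$.

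Suppose that $Z$ is quasi-homogeneous. Averaging over the unit circle in $\bC^*$ does not change the class of a form. So every element of $P$ is the class of a $\bC^*$-invariant form $\omega$. As in \cite[\S2]{BS}, such a form is logarithmic. Indeed, by invariance the integral of $|\omega\wedge\overline\omega|$ outside the ball of radius $\epsilon$ is $O(|\log\epsilon|)$. A pole of order at least two along a component of $Y$ would make it grow at least like a negative power of $\epsilon$. Hence $\dim P=g$.
\end{proof}

From now on $Z$ is a complete intersection. Write $Z=\{t=0\}$, where $t\colon Z'\to\bC$ is a function with an isolated singularity on a complete intersection $Z'$ of dimension $d+1$, smooth away from $0$. Let $\Omega^p_t$ be the relative K\"ahler forms. We use the following results of Greuel \cite[\S1, \S5]{Gr75}:
\begin{itemize}
\item For $p\leq d$, the modules $\Omega^p_Z$ and $\Omega^p_t$ have depth at least $d-p$ and $d+1-p$ respectively.
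\item We have $H^p(\Omega_Z^\bullet)=0$ for $0<p<d$, and $\dim\Omega^d_Z/\dd\Omega_Z^{d-1}=\mu$.
\end{itemize}
Put $h^p=\dim H^p(\Omega^{[\bullet]})$. The next identity is essentially known (compare \cite{Gr80,LS,Wa}), but we give the short proof.

\begin{lemma}\label{l:greuel}
We have $h^d-h^{d-1}=\mu-\tau$.
\end{lemma}

\begin{proof}
By the depth estimates, $\Omega^p_Z\to\Omega^{[p]}$ is bijective for $p\leq d-2$ and injective for $p=d-1$.

The module $\Omega^d_t$ embeds in the relative dualizing module $\omega_t\cong\cO_{Z'}$, with a cokernel of finite length. The kernel and cokernel of $t$ on this finite length module are the kernel and cokernel of $\Omega^d_Z\to\Omega^{[d]}$. These two spaces therefore have the same dimension.

The module $\Omega^{d-1}_t$ has depth at least two. So contraction with a generator of $\omega_t$ identifies it with $\Hom(\Omega^1_t,\cO_{Z'})$. In the same way $\Omega^{[d-1]}\cong\Hom(\Omega^1_Z,\cO_Z)$. The conormal sequence is a free resolution of $\Omega^1_t$ of length one, and it restricts to a free resolution of $\Omega^1_Z$. Applying $\Hom(\Omega^1_t,-)$ to $0\to\cO_{Z'}\xrightarrow{t}\cO_{Z'}\to\cO_Z\to0$ thus gives an exact sequence
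\[
0\to\Omega^{[d-1]}/\Omega^{d-1}_Z\to T\xrightarrow{\ t\ }T\to\Ext^1_{\cO_Z}(\Omega^1_Z,\cO_Z)\to0,
\]
where $T=\Ext^1(\Omega^1_t,\cO_{Z'})$ has finite length. So $\dim\Omega^{[d-1]}/\Omega^{d-1}_Z=\tau$.

The lemma follows by comparing the Euler characteristics of $\Omega^{[\bullet]}$ and of the complex $\cO_Z\to\dots\to\Omega_Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:codim}(2)]
Write $\ell(Z)=1+g+e$. The space $H^d(\Omega^{[\bullet]})$ surjects onto $P$, so $h^d\geq g+e$.

The depth estimates give $H^q(Z^\circ,\Omega^p_{Z^\circ})=0$ for $q\geq1$ and $p+q\leq d-2$. By the Hodge to de Rham spectral sequence of $Z^\circ$, the map
\begin{equation}\label{e:inj}
H^{d-1}(\Omega^{[\bullet]})\to H^{d-1}(L,\bC)
\end{equation}
is therefore injective. Closed holomorphic $(d-1)$-forms on $Z^\circ$ extend holomorphically to $\widetilde Z$ \cite[Corollary 1.4]{vSS}. So the image of \eqref{e:inj} lies in the image of $F^{d-1}H^{d-1}(Y,\bC)$, where we identify the cohomology of $\widetilde Z$ with that of $Y$. The weights of $H^{d-1}(Y,\bC)$ are at most $d-1$. Writing $h^{p,q}$ for its Hodge numbers, we get
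\[
h^{d-1}\leq h^{d-1,0}=h^{0,d-1}\leq\dim\gr_F^0H^{d-1}(Y,\bC)=g .
\]
Lemma \ref{l:greuel} now gives $\mu-\tau\geq e$.

Finally let $d=2$. The product of a holomorphic $1$-form and a holomorphic $2$-form on $Z^\circ$ is zero. So the image of \eqref{e:inj} is orthogonal to $P$ under Poincar\'e duality on $L$. Since $b_1(L)=b_1(Y)\leq2g$, we obtain $h^1\leq2g-(g+e)=g-e$. Lemma \ref{l:greuel} then gives $\mu-\tau\geq2e$.
\end{proof}

\end{document}
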